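\documentclass[aps,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{hyperref}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Exact expansion-contraction duality and recovery of the trans-Planckian
dispersion in a cosmological quantum simulator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dipolar Bose-Einstein condensate has been proposed as a simulator in which
Planck-scale physics breaks the duality between inflation and contraction. We
treat this problem analytically for a general dispersion. We prove that the
late-time spectrum of a contracting gas determines the entire dispersion, so
that every Lorentz violation breaks its scale invariance, and we give an
explicit inversion formula. For asymptotically linear dispersions an exact
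duality nevertheless survives: it exchanges the ultraviolet and infrared ends
of the dispersion, and trades the wavenumber for the inflationary Hubble rate.
Below the critical dipolar strength $R_c$, the spectrum has a trough whose
floor is $(1-R/R_c)^2$ times the Lorentz-invariant value. At $R_c$ it freezes,
with the large-scale index $n_s=-1/3$ and a closed-form amplitude. The
dispersion can also be recovered in the contracting phase of a 3+1D matter
bounce, even without trans-Planckian damping.
\end{abstract}

\maketitle

\section{Introduction}

Inflation~\cite{Guth} may stretch fluctuations from below the Planck length to
the scales seen in the Cosmic Microwave Background (CMB). Whether they keep a
record of their origin has been studied mainly with modified
dispersions~\cite{Martin,Niemeyer}, borrowed from work on Hawking
radiation~\cite{Unruh,Corley}. In de Sitter space the record is meagre. In the
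adiabatic vacuum, a dispersion that depends only on the physical momentum can
change the amplitude of the frozen spectrum, but not its
shape~\cite{Niemeyer,Macher}.

A contracting universe can also generate a scale-invariant spectrum, owing to
the duality found by Wands~\cite{Wands,Finelli}. Its modes move towards the
Planck scale, and the spectrum is more sensitive to what they meet there. Cai
and Zhang, for instance, obtained a red tilt from a piecewise power-law
dispersion~\cite{Cai}.

Ultracold gases bring these questions into the
laboratory~\cite{Barcelo,Fedichev,Viermann}, and dipolar interactions make the
dispersion adjustable~\cite{Cha}. Chandran and Fischer~\cite{CF} showed that an
anisotropically scaled dipolar Bose-Einstein condensate (BEC) realizes a
dispersion of the cosmological form, together with the \emph{trans-Planckian
damping} known from minimal-length models~\cite{Hassan}. From late-time
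expansions of the mode frequency they inferred that the duality is broken.
Numerically, they found a blue contraction spectrum below a critical dipolar
strength $R_c$, and a frozen spectrum with a slight red tilt at $R_c$. Schmidt
and Floerchinger have since analyzed the loss of scale invariance for the
Bogoliubov dispersion of a contact-interacting gas~\cite{SF1}. These works
obtain spectra for particular dispersions. They leave open whether \emph{every}
dispersion breaks the duality, how much of it can be read off the spectrum, and
whether some form of the duality remains.

Here we answer these questions for the simulator of Ref.~\cite{CF}. We show
that all modes of the contracting gas are vibrations of one inhomogeneous
string, whose mass density is the squared dispersion. The late-time spectrum
then fixes the dispersion in two ways: by an explicit formula at fixed physical
momentum, and by a uniqueness theorem at fixed comoving momentum. We also
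construct an exact duality that includes the damping. For the dipolar gas, we
obtain the size of the blue tilt, show that it is accompanied by a red one, and
find that the red tilt at $R_c$ is of order unity on large scales.

The use of inverse spectral theory in cosmology goes back to Habib, Heitmann
and Jungman~\cite{Habib}, and has recently been developed for
inflation~\cite{Mastache} and for particle production~\cite{SF2,Ageeva}. There
the unknown is the background history, which enters as a potential common to
all modes. Our unknown is the dispersion, which gives each mode a different
potential in conformal time. The string removes this obstacle and lets us apply
the uniqueness theorem of Krein, in the form due to
Kotani~\cite{KacKrein,Kotani}.

\section{Setup}

We start from the linearized quasi-2D equations of Ref.~\cite{CF}, with the
initial sound speed and trap width (the analogue Planck length) set to one. The
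canonically normalized phase and density fluctuations obey
\begin{equation}\label{eq:eom}
 \delta\dot\rho_k=k^2\delta\phi_k;\qquad
 \delta\dot\phi_k=-\frac{W(q)}{a^2}\,\delta\rho_k;\qquad q=\frac ka ,
\end{equation}
where dots denote derivatives with respect to the scaling time $\tau$.
Eliminating $\delta\rho_k$ gives the friction term
$(2\dot a/a-\dot W/W)\delta\dot\phi_k$, so the damping is fully included. The
free-particle term is dropped here and restored in Appendix~\ref{app:lab}. For
a relative dipolar strength $R\le R_c=\sqrt{2\pi}/3$,
\begin{equation}\label{eq:dip}
 W(q)=1-\frac{3R}{2}\,q\,e^{q^2/2}\operatorname{erfc}\frac{q}{\sqrt2}
     =1-\frac{R}{R_c}\left\langle\frac{q^2}{q^2+\zeta^2}\right\rangle ,
\end{equation}
where $\langle\cdot\rangle$ averages over a standard Gaussian variable $\zeta$.

We keep $W$ general. Throughout, it is positive and twice continuously
differentiable for $q>0$, and Lorentz invariance is recovered at long
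wavelengths:
\begin{equation}\label{eq:IR}
 W\to1,\qquad q\,\partial_qW\to0,\qquad q^2\partial_q^2W\to0\qquad(q\to0).
\end{equation}
Some results need a condition at short wavelengths. We call $W$
\emph{admissible} if
\begin{equation}\label{eq:adm}
 \int_1^\infty W(q)\,q^{-5/3}\,dq<\infty .
\end{equation}
This allows all subluminal dispersions, stable roton minima, and frequencies
that grow as any power below $q^{4/3}$. We call $W$ \emph{asymptotically
linear} if, as $q\to\infty$, the two derivatives in \eqref{eq:IR} vanish and
$W=W_\infty+O(q^{-\delta})$ with $W_\infty,\delta>0$. The Gaussian average
shows that \eqref{eq:dip} obeys \eqref{eq:IR} and \eqref{eq:adm}. For $R<R_c$
it is asymptotically linear, with $W_\infty=1-R/R_c$.

In terms of $f=k\,\delta\phi_k$, $u=\delta\rho_k/k$ and the physical frequency
$F(q)=q\sqrt{W(q)}$,
\begin{equation}\label{eq:fu}
 \dot u=f;\qquad \dot f=-F^2u;\qquad \PP\equiv k^2|\delta\phi_k|^2=|f|^2 .
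\end{equation}
The state is the adiabatic vacuum,
$f\simeq\sqrt{F/2}\,e^{-i\int Fd\tau}$ as $\tau\to-\infty$, and the spectral
index is $n_s=1+\partial\ln\PP/\partial\ln k$.

\section{Late-time power spectrum}\label{sec:spectrum}

For inflation, $a=e^{H\tau}$, a change of $k$ is a shift of $\tau$. The
spectrum therefore depends only on $k/a$ and freezes to a constant
$\PP_{\rm inf}[F;H]$, whatever the dispersion~\cite{Niemeyer,Macher}. In
particular, the large-momentum correction noted in Ref.~\cite{CF} is transient
for each mode in this state.

The dual contraction is $a=(\eta/\eta_i)^3=(\tau/\tau_i)^{3/4}$, where $\eta<0$
is conformal time, $\tau_i=\eta_i/4$ and $|H|=3/(4|\tau|)$. Let us set
\begin{equation}
 \kappa=\tfrac14|\eta_i|\,k^{4/3};\qquad x=|\tau|/\kappa=q^{-4/3}.
\end{equation}
Then \eqref{eq:fu} becomes
\begin{equation}\label{eq:string}
 \partial_x^2u+\kappa^2F^2(x^{-3/4})\,u=0 .
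\end{equation}
This describes a string of mass density $F^2$ vibrating at frequency $\kappa$,
and the string is the same for all $k$. Physically, a mode crosses the Planck
scale when $|H|=3/(4\kappa)$. A single contraction thus sweeps through the
dispersion at every rate, whereas inflation does so at only one.

For constant $W=c^2$, the vacuum solution is
$u=\sqrt{\pi\kappa x}\,H_2^{(1)}(4c\kappa x^{1/4})$ up to a phase, so that
\begin{equation}\label{eq:const}
 |u(x=0)|^2=\frac{1}{16\pi c^4\kappa^3};\qquad
 \PP\simeq\PP_0\equiv\frac{|H|}{3\pi}\quad(|k\eta|\ll1).
\end{equation}
To describe a general dispersion, we introduce the mass $Y$ of the string
beyond $x$, a running average $\Wb$ of $W$, and the normalized final density
spectrum $\TT$:
\begin{equation}\label{eq:defs}
 Y(x)=\int_x^\infty\!F^2dx'=\frac{2\Wb}{\sqrt x};\qquad
 \Wb(q)=\frac{2}{3q^{2/3}}\int_0^q\frac{W(q')}{q'^{1/3}}\,dq';\qquad
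 \TT(\kappa)=16\pi\kappa^3\lim_{x\to0}|u|^2 .
\end{equation}
The total mass is $\MM=Y(0)\le\infty$. The following three statements are
proved in Appendices~\ref{app:string} and~\ref{app:asym}.

(i) \emph{Fixed physical momentum.} For every $W$, with no condition at short
wavelengths,
\begin{equation}\label{eq:fixedq}
 \RR(q)\equiv\lim_{\tau\to0^-}\frac{\PP(k=qa,\tau)}{\PP_0}=\Wb(q)^2 .
\end{equation}

(ii) \emph{Fixed comoving momentum.} For admissible $W$ the density spectrum
freezes. The function $\TT$ is positive and continuous, with $\TT\to1$ as
$\kappa\to0$. If $\MM=\infty$, the phase spectrum diverges as
$\PP\simeq\PP_0\TT\Wb^2$. If $\MM<\infty$, it freezes to a positive limit
$\PP_\infty(\kappa)$, with
\begin{equation}\label{eq:frozen}
 \PP_\infty\simeq\frac{\MM^2}{16\pi\kappa}\qquad(\kappa\to0).
\end{equation}

(iii) \emph{All superhorizon modes.} For asymptotically linear $W$, as
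$k\eta\to0$ and uniformly in $k$,
\begin{equation}\label{eq:master}
 \PP=\PP_0\,\TT(\kappa)\,\Wb(k/a)^2
 \left[1+O\!\left(k^2\eta^2\ln\frac{1}{|k\eta|}\right)\right];\qquad
 \lim_{\kappa\to\infty}\TT=W_\infty^{-2}.
\end{equation}

The spectrum thus carries two imprints of the Planck scale. The factor $\Wb^2$
stays at a fixed physical wavelength, while $\TT$ stays at a fixed comoving
wavelength.

\section{Generalized duality}\label{sec:dual}

Wands' transformation~\cite{Wands} divides the field by its second
long-wavelength solution, which here is $Y$. Since $Y$ depends only on the
physical momentum, the effect of this division can be absorbed into a new
dispersion. For asymptotically linear $W$, we define $\hat F(\hat q)$
parametrically by
\begin{equation}\label{eq:dualF}
 \hat F=\frac{W_\infty^2\sqrt{W}}{4\,\Wb^2}\;q^{-1/3};\qquad
 \frac{d\ln\hat q}{d\ln q}=-\frac{\Wb^2}{3W_\infty^2}.
\end{equation}
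The map $q\mapsto\hat q$ reverses the half-line. Because $\Wb-W_\infty$ decays
as a power of $q$, the ratio $\hat F/\hat q$ has a positive limit as
$\hat q\to0$, which we set to one by choosing the integration constant. At the
other end, $d\ln\hat F/d\ln\hat q\to W_\infty^2$ as $\hat q\to\infty$.

\emph{Contraction with the dispersion $F$ is dual to inflation with the
dispersion $\hat F$. For every $k$,}
\begin{equation}\label{eq:duality}
 \lim_{\tau\to0^-}\frac{3\pi}{|H|}\,\PP(k,\tau)
 =\frac{\pi}{\hat H}\,\PP_{\rm inf}[\hat F;\hat H];\qquad
 \hat H=\frac{1}{16\kappa}=\frac{1}{4|\eta_i|k^{4/3}} .
\end{equation}
To prove this, put $g=Y/W_\infty$, so that $\dot g=F^2/(\kappa W_\infty)$, and
define
\begin{equation}
 \hat f=\frac fg;\qquad \hat u=gu+\frac{f}{\kappa W_\infty};\qquad
 d\hat\tau=g^2d\tau .
\end{equation}
Substitution in \eqref{eq:fu} gives $d\hat u/d\hat\tau=\hat f$ and
$d\hat f/d\hat\tau=-(F/g^2)^2\hat u$. Equation~\eqref{eq:dualF} states that
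$F/g^2=\hat F$ and $d\ln\hat q=g^2dx/16=-\hat H\,d\hat\tau$. The hatted
variables therefore obey \eqref{eq:fu} in de Sitter space with Hubble rate
$\hat H$. The vacuum maps to the vacuum, because
$\hat f/\sqrt{\hat F}=f/\sqrt F$ and $\hat Fd\hat\tau=Fd\tau$. At all times,
\begin{equation}
 \frac{\pi}{\hat H}|\hat f|^2=\frac{W_\infty^2}{\Wb^2}\,\frac{3\pi}{|H|}|f|^2,
\end{equation}
and \eqref{eq:duality} follows as $\tau\to0^-$, that is, as $\hat\tau\to\infty$.

For $W=1$ we have $\hat F=\hat q$, and both sides of \eqref{eq:duality} equal
one. This is the original duality. In general, the scale dependence of one
contraction equals the dependence of the normalized amplitude on $\hat H$
across a family of inflating universes. The subcritical dipolar gas is dual to
an inflating medium with the ultraviolet Lifshitz exponent $(1-R/R_c)^2$.

\section{Duality breaking and recovery of the dispersion}\label{sec:break}

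We now compare inflation and contraction at the \emph{same} dispersion, as in
Ref.~\cite{CF}. From \eqref{eq:defs}, $q\,\partial_q\Wb=\frac23(W-\Wb)$. The
index of the limiting spectrum \eqref{eq:fixedq} is therefore
$n_s=1+\frac43(W/\Wb-1)$. Solving for $W$,
\begin{equation}\label{eq:invert}
 W(q)=\frac{1+3n_s(q)}{4}\,\sqrt{\RR(q)} .
\end{equation}
The amplitude and tilt at one physical momentum give the dispersion at that
momentum. Since $\RR\to1$ as $q\to0$, this spectrum is flat only if $W\equiv1$.
Positivity of $W$ also gives the bound $n_s(q)>-1/3$ for every dispersion.

The momenta $k\sim a$ used in \eqref{eq:invert} eventually leave any fixed range
of comoving modes. The spectrum that remains at fixed $k$ holds the same
information, as we prove in Appendix~\ref{app:unique}:

\emph{Let $W_1$ and $W_2$ be admissible. If their final density spectra agree,
or if the ratio of their phase spectra tends to one at every fixed $k$, then
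$W_1=W_2$. Moreover, if $W$ is admissible and
$\PP(k,\tau)/\PP(k',\tau)\to(k/k')^n$ for all $k,k'$ as $\tau\to0^-$, then
$W\equiv1$ and $n=0$.}

Thus no admissible Lorentz violation, however finely tuned, leaves the
contraction spectrum scale invariant or even a pure power law. The reason is
that $\TT$ fixes the spectral measure of a string,
\begin{equation}\label{eq:measure}
 d\sigma=\frac{16\kappa^3}{\TT(\kappa)}\,d\kappa ,
\end{equation}
and this measure fixes the string.

Let us apply these results to the dipolar gas. For $R>0$ the function
\eqref{eq:dip} is strictly decreasing, so $W<\Wb$, and the spectrum
\eqref{eq:fixedq} is red at every $q$. For $0<R<R_c$, at times late enough that
$a\ll k_*\equiv(4/|\eta_i|)^{3/4}$, Eq.~\eqref{eq:master} gives three plateaus:
\begin{equation}\label{eq:trough}
 \frac{\PP}{\PP_0}\simeq
 \begin{cases}
  1 & k\ll a,\\
  (1-R/R_c)^2 & a\ll k\ll k_*,\\
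  1 & k_*\ll k\ll|\eta|^{-1}.
 \end{cases}
\end{equation}
The spectrum is a trough. Its net rise near $k_*$ agrees in sign with the blue
tilt of Ref.~\cite{CF}, and amounts to exactly a factor $(1-R/R_c)^{-2}$. It is
preceded by an equal fall near $k=a$.

At $R=R_c$ we have $F^2=\langle\zeta^2/(1+\zeta^2x^{3/2})\rangle$, and the mass
of the string is finite:
\begin{equation}
 \MM=\langle|\zeta|^{2/3}\rangle\int_0^\infty\frac{dx}{1+x^{3/2}}
    =\frac{2^{1/3}\,\Gamma(5/6)}{\sqrt\pi}\cdot\frac{4\pi}{3\sqrt3}.
\end{equation}
By statement (ii) the spectrum freezes, as observed in Ref.~\cite{CF}. Its
limits are (see Appendix~\ref{app:asym} for the second)
\begin{equation}\label{eq:critical}
 \PP_\infty\simeq\frac{2^{8/3}\,\Gamma(5/6)^2}{27\,|\eta_i|}\;k^{-4/3}
 \quad(k\ll k_*);\qquad
 \PP_\infty=\frac12+O(\kappa^{-1})\quad(k\gg k_*).
\end{equation}
The large-scale power law has $n_s=-1/3$. It replaces the estimate
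$\PP\propto(k^2W)^{-1}$ of Ref.~\cite{CF}, which treats $W$ as static and gives
$k^{-2}$. A small CMB-like tilt can thus extend over a wide range of scales
only for $k\gtrsim k_*$, where the spectrum approaches that of the unexcited
flat band. By \eqref{eq:frozen}, the exponent $-4/3$ is shared by all
dispersions with $\MM<\infty$, including that of Unruh~\cite{Unruh}.

A solvable flat band provides a check. For $W=(1+q^{4/3})^{-3/2}$ one has
$F^2=(1+x)^{-3/2}$ and $\MM=2$. The vacuum is the Lorentz-invariant one shifted
in $x$, and gives $\PP_\infty=\pi\kappa|H_1^{(1)}(4\kappa)|^2$. This tends to
$1/(4\pi\kappa)$ at small $\kappa$, in agreement with \eqref{eq:frozen}, and to
$1/2$ at large $\kappa$.

\section{Conclusion}

Inflation reduces a trans-Planckian dispersion to one number, while the dual
contraction records all of it. The duality at fixed dispersion therefore fails
for every Lorentz violation. For asymptotically linear dispersions it is
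replaced by the exact relation \eqref{eq:duality}. In the dipolar gas,
Eqs.~\eqref{eq:trough} and \eqref{eq:critical} turn the tilts reported earlier
into predictions with no adjustable parameter. A finite starting time and the
free-particle term give corrections that vanish for slow contractions, however
small the interaction energy is compared with the trap energy
(Appendix~\ref{app:lab}). The recovery of the dispersion extends to 3+1
dimensions, where it also shows that damping is not needed to break the duality
(Appendix~\ref{app:general}).

These are statements about linear fluctuations on a prescribed background. The
imprints lie outside the horizon once $|H|$ exceeds the dispersion scale, and
we have not examined how long the quasi-2D reduction survives in that regime,
or how the imprints pass through a bounce. The uniqueness theorem assumes exact
data at all $k$. Its stability under noise and finite bandwidth remains open,
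as does the monotonicity of the crossovers near $k_*$.

\appendix

\section{Mapping the contraction onto a string}\label{app:string}

So that the proofs also cover Appendix~\ref{app:general}, we work in $d\ge2$
spatial dimensions with a damping factor $J(q)>0$ that obeys the same
smoothness condition and limits \eqref{eq:IR} as $W$:
\begin{equation}\label{eq:gen}
 \partial_\tau(a^dJ\dot\phi_k)+a^dJF^2\phi_k=0;\qquad
 a=(\tau/\tau_i)^p;\qquad p=\frac{d+1}{2d}.
\end{equation}
The simulator is the case $d=2$, $J=1/W$. Let $f=k^{d/2}\phi_k$,
$u=-k^{-d/2}a^dJ\dot\phi_k$, $\kappa=|\tau_i|k^{1/p}$ and $x=|\tau|/\kappa$.
Then $q=x^{-p}$, $\PP=|f|^2$, and
\begin{equation}\label{eq:sys}
 \partial_xf=\kappa\alpha u;\qquad \partial_xu=-\kappa\beta f;\qquad
 \alpha=q^d/J;\qquad \beta=q^{2-d}JW .
\end{equation}
Define $Y=\int_x^\infty\alpha$, $B=\int_0^x\beta$ and $N=\int_0^x\alpha B$. We
call the model admissible if $N$ is finite, and assume this for now. For the
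simulator, $\alpha=F^2$ and $\beta=1$, and the condition is \eqref{eq:adm}.

\emph{Vacuum solution.} We use the Liouville-Green construction~\cite{Olver}.
With $z=(\beta/\alpha)^{1/4}$ and $\xi=\int_1^xF\,dx'$, the function $\chi=zf$
obeys $\partial_\xi^2\chi+(\kappa^2-V)\chi=0$, where $V=z^{-1}\partial_\xi^2z$.
By \eqref{eq:IR},
\begin{equation}\label{eq:Vbound}
 |V|\,d\xi\le Cx^{p-2}dx;\qquad |z^{-1}\partial_\xi z|\le Cx^{p-1}\qquad(x\ge1).
\end{equation}
Since $p<1$, the integral $\nu(\xi)=\int_\xi^\infty|V|\,d\xi'$ is finite. The
vacuum is $\chi=e^{i\kappa\xi}h/\sqrt2$, with
\begin{equation}\label{eq:volterra}
 h(\xi)=1+\int_\xi^\infty\frac{e^{2i\kappa(\xi'-\xi)}-1}{2i\kappa}\,
 V(\xi')h(\xi')\,d\xi' .
\end{equation}
For $\im\kappa\ge0$, $\kappa\ne0$, the fraction is bounded by $1/|\kappa|$.
Iteration converges and gives
\begin{equation}\label{eq:hbound}
 |h-1|\le e^{\nu/|\kappa|}-1;\qquad
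 |\partial_\xi h|\le|\kappa|\,(e^{\nu/|\kappa|}-1).
\end{equation}
The solution is continuous in $\kappa$ on this set, and analytic in its
interior. As $x\to\infty$,
\begin{equation}\label{eq:wkb}
 f=\frac{e^{i\kappa\xi}}{\sqrt2\,z}\,[1+O(x^{p-1})];\qquad
 u=\frac{iz\,e^{i\kappa\xi}}{\sqrt2}\,[1+O(x^{p-1})].
\end{equation}
For real $\kappa$, the conserved quantity $\im(f^*u)$ equals $1/2$.

\emph{Regular solution.} A second solution $(\varphi,\psi)$ of \eqref{eq:sys}
is defined by
\begin{equation}\label{eq:reg}
 \varphi(x)=1-\kappa^2\int_0^x\!dx'\alpha(x')\int_0^{x'}\!dx''
 \beta(x'')\varphi(x'');\qquad
 \psi=-\kappa\int_0^x\beta\varphi\,dx' .
\end{equation}
By induction, the $n$th term of the iteration is bounded by
$(|\kappa|^2N)^n/n!$. Hence $\varphi$ is entire in $\kappa^2$, and
$|\varphi-1|\le e^{|\kappa|^2N}-1$. The Wronskian $D=\varphi u-\psi f$ is
independent of $x$. For $\kappa>0$ both $\varphi$ and $\psi$ are real, so
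\begin{equation}\label{eq:imD}
 \im(f^*D)=\varphi/2 ,
\end{equation}
which shows that $D\ne0$. Integrating
$\partial_x(f/\varphi)=\kappa D\alpha/\varphi^2$ over an interval without zeros
of $\varphi$ gives
\begin{equation}\label{eq:key}
 \frac{f(x)}{\varphi(x)}=\frac{f(x_1)}{\varphi(x_1)}
 -\kappa D\int_x^{x_1}\frac{\alpha}{\varphi^2}\,dx' .
\end{equation}

Now let $x\to0$ at fixed $\kappa>0$. If $Y(0)=\infty$, Eq.~\eqref{eq:key}
yields
\begin{equation}\label{eq:grow}
 \PP\simeq\kappa^2|D|^2\,Y(x)^2 .
\end{equation}
If $Y(0)<\infty$, then $f$ has a finite limit, which is nonzero by
\eqref{eq:imD}. In both cases $\psi f=O(BY)$. This tends to zero by dominated
convergence, since $B(x)\alpha(x')\le B(x')\alpha(x')$ for $x'\ge x$. Therefore
$u\to D$. Writing a subscript $0$ for the model $W=J=1$, we have
$\TT=|D/D_0|^2$ and $\PP_0=\kappa^2|D_0|^2Y_0^2$. This proves statement (ii) of
Sec.~\ref{sec:spectrum}, apart from the limits $\kappa\to0$.

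\emph{Spectral measure.} We use the following results, stated in Sec.~2 and
Theorem~1 of Ref.~\cite{Kotani}. A string is a nondecreasing, right-continuous
function $m:\mathbb R\to[0,\infty]$ with $m(-\infty)=0$ and $m\not\equiv0$. Let
$l=\sup\{y:m(y)<\infty\}$. The string is of \emph{entrance type} if
$\int_{-\infty}^ym\,dy'<\infty$ for $y<l$. In that case, let $\varphi_\lambda$
solve
$\varphi_\lambda(y)=1-\lambda\int_{-\infty}^y(y-y')\varphi_\lambda(y')\,dm(y')$.
The spectral measure $\sigma$ is the unique measure on $[0,\infty)$ with
\begin{equation}\label{eq:green}
 G_\lambda(y)\equiv\varphi_\lambda(y)^2\int_y^l\frac{dy'}{\varphi_\lambda(y')^2}
 =\int\frac{\varphi_{\lambda'}(y)^2}{\lambda'-\lambda}\,d\sigma(\lambda')
 \qquad(\lambda<0).
\end{equation}
\emph{Two strings of entrance type with the same spectral measure differ only by
a translation in $y$.}

Take $y=-Y(x)$ and $m=B(x)$, with $m=0$ for $y\le-Y(0)$ and $m=\infty$ for
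$y\ge0$. For the simulator, this is the string \eqref{eq:string} with length
and mass interchanged. It is of entrance type because $\int m\,dy=N$, and
$\varphi_\lambda$ is the function \eqref{eq:reg} with $\lambda=\kappa^2$. For
$\kappa$ on the positive imaginary axis, $\varphi\ge1$, while $f\to0$ as
$x\to\infty$ by \eqref{eq:wkb}. Letting $x_1\to\infty$ in \eqref{eq:key} gives
$G_\lambda=-\varphi f/(\kappa D)$.

This identity continues analytically to $\im\kappa>0$. Its right-hand side is
continuous up to $\kappa>0$, where \eqref{eq:imD} gives
$\im G=\varphi^2/(2\kappa|D|^2)$. On any bounded range of $\kappa$ we can choose
$x$ so small that $\varphi\neq0$. Stieltjes inversion of \eqref{eq:green} then
yields
\begin{equation}\label{eq:sigma}
 d\sigma=\frac{d\lambda}{2\pi\kappa|D|^2}=\frac{d\kappa}{\pi|D|^2}
 \qquad(\lambda>0).
\end{equation}
The weight at $\lambda=0$ is the inverse squared norm of the constant solution,
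that is, the inverse total mass~\cite{KacKrein}. It vanishes here, since
$B(\infty)=\infty$. For the simulator, \eqref{eq:sigma} is
Eq.~\eqref{eq:measure}.

When $\MM<\infty$ in the simulator, we can also take $y=x$ and
$m=\int_0^xF^2dx'$. This amounts to the exchange of field and momentum
(cf.~Ref.~\cite{Brustein}), $(f,u,\alpha,\beta)\to(u,-f,\beta,\alpha)$, which
preserves \eqref{eq:sys} and $\im(f^*u)$. The argument above applies with $D$
replaced by $-f(0)$. The total mass is now $\MM$, so this string has the
spectral measure
\begin{equation}\label{eq:sigma2}
 d\sigma_*=\frac{\delta(\lambda)\,d\lambda}{\MM}
 +\frac{d\kappa}{\pi\PP_\infty(\kappa)};\qquad
 \int\frac{d\sigma_*}{1+\lambda}=G_{-1}(0)<\infty .
\end{equation}

\section{Power spectrum asymptotics}\label{app:asym}

Let $\ell=\kappa^{1/(1-p)}$ and $\epsilon=\ell^p$, and rescale
\begin{equation}
 s=\ell x;\qquad \tilde f=\kappa^{-(d+1)/2}f;\qquad
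 \tilde u=\kappa^{(d+1)/2}u .
\end{equation}
Up to a constant phase, $(\tilde f,\tilde u)$ is the vacuum solution of
\eqref{eq:sys} at $\kappa=1$ for the functions $W(\epsilon q)$ and
$J(\epsilon q)$. In this rescaled model,
\begin{equation}\label{eq:rescaled}
 |\tilde D|^2=\kappa^{d+1}|D|^2;\qquad
 \tilde B(s)=\ell^{1+p(d-2)}B(s/\ell);\qquad
 \tilde N(s)=\kappa^2N(s/\ell).
\end{equation}
In particular $|D_0|^2\propto\kappa^{-d-1}$, and $\PP_0\propto|\tau|^{1-d}$ is
scale invariant.

\emph{The limit $\kappa\to0$.} By \eqref{eq:IR}, the rescaled coefficients and
their first two derivatives converge to those of $W=J=1$, uniformly on compact
subsets of $s>0$. The bound \eqref{eq:Vbound} holds uniformly for
$\epsilon\le1$. Dominated convergence in the iteration of \eqref{eq:volterra}
shows that $(\tilde f,\tilde u)$ converges, up to a phase, at each $s>0$.

Next, $B/B_0\to1$ and $N/N_0\to1$ as $x\to\infty$, by l'H\^opital's rule.
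Equation~\eqref{eq:rescaled} then gives $\tilde B(s)\to B_0(s)$ and
$\tilde N(s)\to N_0(s)$. The positive functions $\tilde\beta$ and
$\tilde\alpha\tilde B$ converge pointwise and their integrals converge, so they
converge in $L^1(0,s)$ by Scheff\'e's lemma. Each step of the iteration of
\eqref{eq:reg} averages the previous term with the weight
$\tilde\beta/\tilde B$, and integrates the result against
$\tilde\alpha\tilde B$. By induction every term converges, and the bound
$\tilde N^n/n!$ lets us sum. The regular solution therefore converges, and so
does $|\tilde D|$. This proves $\TT\to1$.

Choose $s_1$ with $N_0(s_1)<\ln(3/2)$, and put $x_1=s_1/\ell$. For small
$\kappa$ we have $|\varphi-1|\le1/2$ on $[0,x_1]$. Also $\varphi\to1$ at each
fixed $x$, and $x_1\to\infty$. The integral in \eqref{eq:key} therefore tends
to $Y(x)$, by dominated convergence. The remaining term is negligible, since
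\begin{equation}
 \left|\frac{f(x_1)}{\kappa D}\right|
 =\kappa^d\left|\frac{\tilde f(s_1)}{\tilde D}\right|\to0 .
\end{equation}
We conclude that
\begin{equation}\label{eq:smallk}
 |f(x)|^2\simeq\kappa^2|D_0|^2\,Y(x)^2\qquad(\kappa\to0\text{ at fixed }x).
\end{equation}
If $Y(0)<\infty$, the argument includes $x=0$ and gives \eqref{eq:frozen}. For
$x>0$, the limit $\kappa=|\tau|/x\to0$ is the late-time limit at fixed $q$, and
gives \eqref{eq:fixedq}. Admissibility is not needed for this last result.
Indeed, $f(x)$ and $Y(x)$ depend only on the coefficients on $[x,\infty)$, so
$W$ and $J$ may be replaced by admissible functions at larger momenta.

\emph{Asymptotically linear dispersions.} In the simulator, $W$, $1/W$,
$q\partial_qW$ and $q^2\partial_q^2W$ are now bounded on the whole half-line.
The bound \eqref{eq:Vbound} is uniform in $\epsilon>0$, and $\tilde\alpha$ lies
between two fixed multiples of $s^{-3/2}$. The convergence argument above
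therefore applies also as $\kappa\to\infty$, with the constant $W_\infty$ as the
limiting model. Equation~\eqref{eq:const} gives $\TT\to W_\infty^{-2}$.

Uniformly in $\epsilon$, we also have $\varphi=1+O(\sqrt s)$, and $\tilde Y$
lies between two multiples of $s^{-1/2}$. For a fixed small $s_1$,
$|\tilde f(s_1)|$ is bounded by \eqref{eq:hbound}, and so $|\tilde D|$ is
bounded below by \eqref{eq:imD}. Equation~\eqref{eq:key} now reads
\begin{equation}
 \tilde f(s)=-\tilde D\left[\tilde Y(s)+O(\ln s^{-1})\right]
 =-\tilde D\,\tilde Y(s)\left[1+O(\sqrt s\,\ln s^{-1})\right].
\end{equation}
Since $s=(k\eta/4)^4$, this proves \eqref{eq:master}.

\emph{Critical gas at large $\kappa$.} From
$F^2=\langle\zeta^2/(1+\zeta^2x^{3/2})\rangle$ we have $F\to1$,
$\partial_xF=O(x^{1/2})$ and $\partial_x^2F=O(x^{-1/2})$ as $x\to0$. With
$z=F^{-1/2}$, the integral $\nu$ thus stays finite down to $x=0$.
Equation~\eqref{eq:hbound} gives
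$\PP_\infty=\frac12|h|^2_{x=0}=\frac12+O(\kappa^{-1})$, which completes
\eqref{eq:critical}.

\section{Uniqueness of the dispersion}\label{app:unique}

We prove the theorem of Sec.~\ref{sec:break}.

\emph{Density spectrum.} If $\TT_1=\TT_2$, the measures \eqref{eq:sigma} agree,
so the two strings differ by a translation. Since $m=x$ and $y=-Y(x)$, the
difference $Y_1-Y_2$ is constant. Differentiating gives $F_1=F_2$.

\emph{Phase spectrum.} Suppose that $\PP_1/\PP_2\to1$ at every fixed $k$. Then
either both spectra diverge or both freeze. If they diverge, \eqref{eq:grow}
gives
\begin{equation}
 \frac{\TT_1(\kappa)}{\TT_2(\kappa)}=\lim_{x\to0}\frac{Y_2(x)^2}{Y_1(x)^2}.
\end{equation}
The right-hand side does not depend on $\kappa$, and the limit $\kappa\to0$
shows that it equals one. Hence $\TT_1=\TT_2$, and $F_1=F_2$. If the spectra
freeze, their limits $\PP_\infty$ agree, and \eqref{eq:frozen} gives
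$\MM_1=\MM_2$. The measures \eqref{eq:sigma2} then agree, including the weight
at zero. Both mass distributions begin at $x=0$, so the translation vanishes,
and again $F_1=F_2$.

\emph{Power laws.} Suppose that $\PP(k,\tau)/\PP(k',\tau)\to(k/k')^n$. If $\MM$
were finite, $\PP_\infty$ would be a power of $\kappa$. By \eqref{eq:frozen} it
would equal $\MM^2/(16\pi\kappa)$ for all $\kappa$. Then
$d\sigma_*=8\,d\lambda/\MM^2$ for $\lambda>0$, which contradicts the
convergence of the integral in \eqref{eq:sigma2}.

Hence $\MM=\infty$. By \eqref{eq:grow} and the hypothesis, the limit
$L(\kappa)=\lim_{t\to0}Y(t/\kappa)/Y(t)$ exists, and $L^2\TT$ is a constant
times a power of $\kappa$. In particular, $L$ is positive and continuous. Its
definition gives $L(\kappa\kappa')=L(\kappa)L(\kappa')$, so $L$ is a power, and
therefore so is $\TT$. Since $\TT\to1$ as $\kappa\to0$, we have $\TT\equiv1$.
The first part of the proof gives $W\equiv1$, and then $n=0$.

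\section{Validity for a finite protocol}\label{app:lab}

The free-particle term replaces $F^2$ in \eqref{eq:fu} by
$\Omega^2=F^2+k^4/(4A)$, where $A$ is the ratio of interaction energy to
transverse trap energy~\cite{CF}. An experiment also starts at a finite time
$\tau_i$. We take the ground state there, $f_L=\sqrt{\Omega/2}$ and
$u_L=i/\sqrt{2\Omega}$. Fix an admissible $W$, $A>0$ and $\kappa$, and let
$|\eta_i|\to\infty$, so that $k=(4\kappa/|\eta_i|)^{3/4}\to0$.

Expand this solution in the ideal one,
$(f_L,u_L)=c_1(f,u)+c_2(f^*,u^*)$, where $|c_1|^2-|c_2|^2=1$. The starting point
is $x_i=k^{-4/3}$, and $x_i^{-1/4}=4\kappa/|k\eta_i|$. By \eqref{eq:wkb},
$|c_2(\tau_i)|=O(|k\eta_i|^{-1}+k^2/A)$. Variation of constants gives
\begin{equation}
 |\dot c_{1}|,\ |\dot c_2|\le\frac{k^4}{4A}\,|u|^2\,(|c_1|+|c_2|).
\end{equation}
By Appendix~\ref{app:string}, $|u|^2\le C(1+x)^{3/4}$, so
$\int_{\tau_i}^0|u|^2d\tau=O(|\eta_i|/k)$. Gronwall's inequality shows that
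$|c_1|+|c_2|$ grows by at most a factor $\exp O(k^3|\eta_i|/A)$. The ratios
$|f_L/f|$ and $|u_L/u|$ lie between $|c_1|+|c_2|$ and its inverse. Hence,
uniformly for $\tau_i\le\tau<0$,
\begin{equation}
 \frac{\PP_L}{\PP}=1+O\!\left(\frac1{|k\eta_i|}+\frac{k^3|\eta_i|}{A}\right)
 =1+O\!\left(|\eta_i|^{-1/4}+A^{-1}|\eta_i|^{-5/4}\right),
\end{equation}
and likewise for the density spectrum. The constants depend only on $W$ and
$\kappa$. The ideal spectra are thus reached for any fixed $A$, including the
values $A\ll1$ required by the quasi-2D reduction, although the convergence is
slow.

\section{Generality of the results in cosmology}\label{app:general}

For the general model \eqref{eq:gen}, Eq.~\eqref{eq:smallk} gives
$\RR=(Y/Y_0)^2$. With $\gamma=d(d-1)/(d+1)$, this reads
\begin{equation}\label{eq:genR}
 \sqrt{\RR(q)}=\frac{\gamma}{q^\gamma}\int_0^q\frac{q'^{\gamma-1}}{J(q')}\,dq';
 \qquad
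 \frac1{J(q)}=\left[1+\frac{n_s(q)-1}{2\gamma}\right]\sqrt{\RR(q)} .
\end{equation}
The imprint at fixed physical momentum therefore measures the damping factor
alone. We consider two cases with $d=3$, where $p=2/3$ describes a
matter-dominated contraction and $\gamma=3/2$.

\emph{Minimal-length models.} In the form used in Ref.~\cite{CF}, the model of
Ref.~\cite{Hassan} is \eqref{eq:gen} with $J=d(F^3)/d(q^3)$. The dispersion
follows from the spectrum of $\phi$ by one integration:
\begin{equation}
 F(q)^3=9\int_0^q\frac{q'^2\,dq'}{[n_s(q')+2]\sqrt{\RR(q')}} .
\end{equation}
If $F$ is strictly concave, $J=(F/q)^2\partial_qF$ decreases, and
\eqref{eq:genR} is blue. If $F$ is bounded, $\int^\infty Jq^2dq$ is finite. The
Cauchy-Schwarz inequality then forces $Y(0)\propto\int q^{1/2}J^{-1}dq$ to
diverge, so in an admissible model the spectrum of $\phi$ does not freeze. The
breaking of the duality carries over from the critical gas to these models, as
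argued in Ref.~\cite{CF}, but the red tilt and the freezing do not. A flat band
makes $J$ large in the gas and small in a minimal-length model.

\emph{Models without damping.} For $J=1$, as in
Refs.~\cite{Martin,Niemeyer,Cai}, we have $\RR\equiv1$. The model is admissible
when $\int_1^\infty Wq^{-2}dq<\infty$, and \eqref{eq:grow} then gives
$\PP/\PP_0\to\TT(\kappa)$ at fixed $k$. If two such models have the same $\TT$,
their strings differ by a translation, by \eqref{eq:sigma}. Both masses become
infinite precisely at $y=0$, so the translation vanishes. Since $y=-1/x$ for
both, $B_1=B_2$, and hence $W_1=W_2$. In particular, a flat spectrum means
$\TT\equiv1$ and forces $W\equiv1$. Every admissible Lorentz violation thus
breaks the duality, even when there is no damping.

\end{document}
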